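\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ec}{\epsilon_c}
\newcommand{\eb}{\epsilon_b}

\begin{document}

\title{Understanding the narrow $\Omega_c$ states through their production in $\Omega_b$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kaon widths of the narrow $\Omega_c$ states do not depend on the sign of their configuration mixing, so they cannot identify the spin wave functions. Production in $\Omega_b^-\to\Omega_c(1P)\pi^-$ can. We derive its helicity amplitudes in heavy quark effective theory, including the leading $1/m_c$ and $1/m_b$ terms, and compare them with the LHCb production fractions. Taking $J^P=1/2^-,3/2^-,3/2^-,5/2^-$ for the four lowest narrow states, we find the following.
(i) The assignment of $\Omega_c(3050)$ and $\Omega_c(3065)$ as $^4P_{3/2}$ and $^2P_{3/2}$ implies an inequality that contains no form factors. The data violate it by at least $3.7\sigma$.
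(ii) The $3/2^-$ mixing angle is $\theta=+(31\pm3\pm5)^\circ$, whereas that assignment has $-24^\circ$. Thus $\Omega_c(3050)$ is $(67\pm10)\%$ $^2P_{3/2}$. This solution describes all four production fractions and the $D$-wave width ratios.
(iii) The width of $\Omega_c(3050)\to\Omega_c(2695)\gamma$ becomes about 0.2 MeV instead of 1 keV.
(iv) The $\Omega_c(3000)$ and $\Omega_c(3050)$ are produced mainly with positive helicity, although the charm quark is left-handed.
\end{abstract}

\maketitle

\section{Introduction}

Five narrow states, $\Omega_c(3000)$, $\Omega_c(3050)$, $\Omega_c(3065)$, $\Omega_c(3090)$ and $\Omega_c(3119)$, are seen in the $\Xi_c^+K^-$ spectrum~\cite{LHCb17,LHCb23}. Wang, Xiao, Zhong and Zhao~\cite{WXZZ} used their widths to identify the first four as $\lambda$-mode $1P$ states with $J^P=1/2^-,3/2^-,3/2^-,5/2^-$. They took the two $3/2^-$ states to be the $L$-$S$ eigenstates $^4P_{3/2}$ and $^2P_{3/2}$, and obtained selection rules for the radiative decays. LHCb later observed these four states in $\Omega_b^-\to\Xi_c^+K^-\pi^-$, with angular distributions compatible with the proposed spins, and measured their production fractions~\cite{LHCb21}.

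The wave functions are less settled (Table~\ref{lit}). The two $3/2^-$ states can mix~\cite{mix}, and their $\Xi_c\bar K$ widths are even in the mixing angle $\theta$ of the heavy quark basis. QCD sum rule analyses give a magnitude of $37^\circ\pm5^\circ$~\cite{YC,Luo}. The potential model of Ref.~\cite{Zhong} predicts a sign opposite to that of Ref.~\cite{WXZZ}. Both descriptions reproduce the widths.

Production is sensitive to the sign. A light-front calculation~\cite{Chua} preceded the data. The closest work to ours is Ref.~\cite{WWH}, which inserts the wave functions of Ref.~\cite{Zhong} in a nonrelativistic weak amplitude. It gives rates for $\Omega_c(3050)$, $\Omega_c(3065)$ and $\Omega_c(3090)$ in the ratio $2.04:0.30:6.89$, while the measured fractions are $0.15:0.23:0.19$. To our knowledge the measured pattern has not been explained, and the sign of $\theta$ has not been extracted from data.

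We do both here, without a model Hamiltonian. Two ideas come from earlier work. Cheng used $B\to D_1\pi$ rates to choose the sign of a meson mixing angle~\cite{Cheng03}. Leibovich, Ligeti, Stewart and Wise showed that mass splittings fix the leading $1/m_Q$ terms in transitions to orbitally excited hadrons~\cite{LLSW}.

Section~\ref{model} derives the amplitudes and an inequality among the rates. Section~\ref{res} applies them to the observed states, and Sec.~\ref{sum} summarizes.

\begin{table}[ht]
\caption{The angle $\theta$ of Eq.~(\ref{mixing}) and the $^2P_{3/2}$ probability of $\Omega_c(3050)$. For Ref.~\cite{Zhong} the angle is that of the $\lambda$-mode part of this state.}\label{lit}
\begin{tabular}{cccc}\hline\hline
 & $\theta$ & $^2P_{3/2}$ & origin of the sign\\ \hline
\cite{WXZZ} & $-24.1^\circ$ & 0 & $L$-$S$ coupling\\
\cite{YC,Luo} & $|\theta|=(37\pm5)^\circ$ & -- & --\\
\cite{Zhong} & $+39^\circ$ & 0.69 & potential model\\
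This work & $+(31\pm3\pm5)^\circ$ & $0.67\pm0.10$ & $\Omega_b$ decay data\\ \hline\hline
\end{tabular}
\end{table}

\section{The model}\label{model}

We make four assumptions.
\begin{itemize}
\item[(a)] The states $N=\Omega_c(3000)$, $L=\Omega_c(3050)$, $H=\Omega_c(3065)$ and $F=\Omega_c(3090)$ are $\lambda$-mode $1P$ states with $J=1/2,3/2,3/2,5/2$. A $\rho$-mode admixture is examined in Sec.~\ref{LH}.
\item[(b)] The $\Xi_c\bar K$ couplings obey heavy quark spin symmetry~\cite{IW}.
\item[(c)] The weak amplitude factorizes, as it does at leading power in $1/m_Q$~\cite{fact}. Neither spectator $s$ quark can be a valence quark of the pion.
\item[(d)] The two form factors $\tau_1$ and $\tau_2$ defined in Eq.~(\ref{WE}) have the same sign. We show below that this holds in the quark model.
\end{itemize}

\emph{States and kaon decays.} The light degrees of freedom have $j^P=1^+$ in the $\Omega_b$, and $j^P=0^-,1^-,2^-$ in the $1P$ states. In the quark model the latter are $|j,m\rangle=\sum\langle1m_s;1m_L|jm\rangle|m_s\rangle|m_L\rangle$, where $m_s$ refers to the $ss$ spin. Adding the heavy quark spin gives
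\begin{align}
|J=j\pm\tfrac12,M\rangle={}&\pm\sqrt{\tfrac{j\pm M+1/2}{2j+1}}\,|j,M-\tfrac12;\up\rangle\nonumber\\
&+\sqrt{\tfrac{j\mp M+1/2}{2j+1}}\,|j,M+\tfrac12;\dn\rangle .\label{CG}
\end{align}
We denote these states by $|J\rangle_j$ and write
\begin{align}
|L\rangle&=\cos\theta\,|\tfrac32\rangle_1+\sin\theta\,|\tfrac32\rangle_2,\nonumber\\
|H\rangle&=-\sin\theta\,|\tfrac32\rangle_1+\cos\theta\,|\tfrac32\rangle_2,\label{mixing}\\
|N\rangle&=\cos\theta_0\,|\tfrac12\rangle_1+\sin\theta_0\,|\tfrac12\rangle_0 .\nonumber
\end{align}
The $M=3/2$ component of $^2P_{3/2}$ has $m_L=1$ and the spin function $\sqrt{2/3}\,|1;\dn\rangle-\sqrt{1/3}\,|0;\up\rangle$. Projecting it on Eq.~(\ref{CG}) gives
\begin{equation}
|^2P_{3/2}\rangle=\sqrt{\tfrac16}\,|\tfrac32\rangle_1+\sqrt{\tfrac56}\,|\tfrac32\rangle_2 .
\end{equation}
The assignment of Ref.~\cite{WXZZ} is therefore $\theta=\theta_{LS}=-\arctan(1/\sqrt5)=-24.1^\circ$. In general,
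\begin{equation}\label{LS}
|L\rangle=\cos(\theta-\theta_{LS})|^4P_{3/2}\rangle+\sin(\theta-\theta_{LS})|^2P_{3/2}\rangle .
\end{equation}

The $\Xi_c$ has $j^P=0^+$, so the kaon is emitted with orbital angular momentum $j$. Parity then forbids the decay of the $j=1$ components. The reduced $D$-wave widths $\gamma_i=\Gamma_i(\Xi_c\bar K)/q_i^5$, where $q_i$ is the kaon momentum, obey the familiar relation
\begin{equation}\label{gam}
\gamma_L:\gamma_H:\gamma_F=\sin^2\theta:\cos^2\theta:1 ,
\end{equation}
which is even in $\theta$.

\emph{The weak transition operator.} Let the $\Omega_b$, of mass $M_b$, be at rest. Let the charmed baryon, of mass $M_i$, move along $+z$. With $m_\pi^2$ neglected, its rapidity is $\eta=\ln(M_b/M_i)\simeq0.68$, and $p_\pi=E_\pi(1,0,0,-1)$. By (c), the amplitude is the matrix element of
\begin{equation}\label{cur}
p_\pi^\mu\,\bar c\gamma_\mu(1-\gamma_5)b=4E_\pi\,c_L^\dagger P_\dn b_L,\qquad P_\dn=\tfrac12(1-\sigma_z),
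\end{equation}
where $c_L$ and $b_L$ are Weyl fields. For a spinless light system the projector $P_\dn$ implies an up-down asymmetry of $-1$. LHCb finds $-0.92\pm0.10\pm0.05$ in $\Xi_b^0\to\Xi_c(3055)^+\pi^-$~\cite{LHCb25}.

In the rest frame of a baryon, $Q_L\propto(1-\boldsymbol\sigma\cdot\boldsymbol\pi/2m_Q)h$. Here $h$ is the static field and $\boldsymbol\pi=-i\mathbf D$. Next to $P_\dn$, the boost $e^{-\eta\sigma_z/2}$ of the charm field is the number $e^{\eta/2}$. Hence Eq.~(\ref{cur}) is proportional to
\begin{equation}\label{op}
E_\pi e^{\eta/2}\,h_{v'}^\dagger\Big(1-\frac{\boldsymbol\sigma\cdot\boldsymbol\pi}{2m_c}\Big)P_\dn\Big(1-\frac{\boldsymbol\sigma\cdot\boldsymbol\pi}{2m_b}\Big)h_v .
\end{equation}

We count $\eta$ and $\Lambda_{\rm QCD}/m_Q$ as small quantities of the same order. The overlap of a moving negative-parity light state with the ground state at rest is
\begin{equation}
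\langle h_{v'}^\dagger h_v\rangle=\mathbf v'\cdot\mathbf T+O(\mathbf v'^{\,3}),
\end{equation}
where $\mathbf T$ is a vector operator on the light system. The Wigner-Eckart theorem gives
\begin{equation}\label{WE}
T_q|m\rangle=\sum_{j=0}^2\tau_j\,\langle1m;1q|j,m+q\rangle\,|j,m+q\rangle ,
\end{equation}
where $|m\rangle$ is the light ground state. By time reversal the $\tau_j$ are real up to a common phase.

The same operator determines the $1/m_Q$ terms~\cite{LLSW,Ural}. Let $\bar\Lambda$ and $\bar\Lambda+\Delta$ be the initial and final energies of the light system. Translation invariance gives, to first order in $\mathbf v'$,
\begin{equation*}
\langle iv'\!\cdot\partial\,(h_{v'}^\dagger h_v)\rangle=[(v\cdot v'-1)\bar\Lambda-\Delta]\langle h_{v'}^\dagger h_v\rangle=-\Delta\,\mathbf v'\cdot\mathbf T .
\end{equation*}
The equations of motion $v'\cdot D\,h_{v'}=0$ and $D_0h_v=0$ turn the left side into $-\mathbf v'\cdot\langle h^\dagger\boldsymbol\pi h\rangle$. Therefore $\langle h^\dagger\boldsymbol\pi h\rangle=\Delta\,\mathbf T$, and Eq.~(\ref{op}) becomes $E_\pi e^{\eta/2}\eta\,\mathcal O$ with
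\begin{equation}\label{O}
\mathcal O=T_zP_\dn-\ec\,\boldsymbol\sigma\!\cdot\!\mathbf T\,P_\dn-\eb\,P_\dn\,\boldsymbol\sigma\!\cdot\!\mathbf T,\quad
\epsilon_Q=\frac{\Delta}{2m_Q\eta}.
\end{equation}
We use one value of $\Delta$ for the whole multiplet.

The $1/m_Q$ terms of the Lagrangian are parity even, so they first contribute at order $\eta/m_Q$. Their effect on nearly degenerate states is kept exactly by Eq.~(\ref{mixing}). The kinetic term only rescales the $\tau_j$. We neglect chromomagnetic mixing with distant levels and spin-dependent $O(\alpha_s)$ corrections.

\emph{Helicity amplitudes.} Put $s=\ec+\eb$. Equation~(\ref{O}) gives
\begin{align*}
\mathcal O|\!\dn\rangle&=(1+s)T_0|\!\dn\rangle-\sqrt2\,\ec T_{-1}|\!\up\rangle,\\
\mathcal O|\!\up\rangle&=\sqrt2\,\eb T_{+1}|\!\dn\rangle .
\end{align*}
The $\Omega_b$ states $|\pm\rangle$ are given by Eq.~(\ref{CG}) with $j=1$, $J=1/2$ and $M=\pm1/2$. Using Eq.~(\ref{WE}), we obtain
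\begin{align}
\sqrt3\,\mathcal O|+\rangle={}&\tau_2\big[(1+\ec)|2,1;\dn\rangle-\sqrt{\tfrac23}\,\ec|2,0;\up\rangle\big]\nonumber\\
&+\tau_1\big[(1+\ec+2\eb)|1,1;\dn\rangle-\sqrt2\,\ec|1,0;\up\rangle\big]\nonumber\\
&-\tfrac{2}{\sqrt3}\,\ec\tau_0|0,0;\up\rangle,\\
\sqrt3\,\mathcal O|-\rangle={}&\tau_2\big[\sqrt{\tfrac23}(1+\ec)|2,0;\dn\rangle-\ec|2,-1;\up\rangle\big]\nonumber\\
&+\tau_1\big[\sqrt2\,\eb|1,0;\dn\rangle-\ec|1,-1;\up\rangle\big]\nonumber\\
&-\tfrac{1}{\sqrt3}(1+\ec+3\eb)\tau_0|0,0;\dn\rangle .
\end{align}
Projection on Eq.~(\ref{CG}) gives Table~\ref{amp} with $z=1$. As a check, at zero recoil only the terms proportional to $\epsilon_Q$ survive. Then $J=5/2$ is not produced and $|A_+|=|A_-|$ for $J=3/2$, as angular momentum and parity require.

\begin{table}[t]
\caption{Amplitudes $A_\pm$ for helicity $\pm1/2$, with $s=\ec+\eb$ and $d=\ec-2\eb$. The last column names the vector $(A_+,A_-)$.}\label{amp}
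\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cccc}\hline\hline
state & $A_+$ & $A_-$ & \\ \hline
$|\frac12\rangle_0$ & $-\frac23\ec\tau_0$ & $-\frac13(1+\ec+3\eb)\tau_0$ & $\mathbf w_0$\\
$|\frac12\rangle_1$ & $\frac{\sqrt2}{3}(1+2s)\tau_1$ & $\frac{\sqrt2}{3}s\,\tau_1$ & $\mathbf w_1$\\
$|\frac32\rangle_1$ & $\frac13(1-d)\tau_1$ & $-\frac13d\,\tau_1$ & $\mathbf u_1$\\
$|\frac32\rangle_2$ & $\frac{1}{3\sqrt5}(3+5\ec)\tau_2$ & $\frac{1}{3\sqrt5}(2z+5\ec)\tau_2$ & $\mathbf u_2$\\
$|\frac52\rangle_2$ & $\sqrt{\frac{2}{15}}\,\tau_2$ & $\sqrt{\frac{2}{15}}\,z\tau_2$ & \\ \hline\hline
\end{tabular}
\end{table}

The factor $z$ makes the table exact in $\eta$ when $m_Q\to\infty$. This follows from helicity counting~\cite{Pol}. The boost conserves the light helicity $m$, and $P_\dn$ selects $m=1$ in $A_+$ and $m=0$ in $A_-$. Reflection in the $xz$ plane commutes with the boost and multiplies an $m=0$ state by $P(-1)^j$. It therefore forbids $1^+\to1^-$ at $m=0$. Four overlaps remain, and they define $\tau_0$, $\tau_1$, $\tau_2$ and $z\tau_2$. One has $z=1+O(\eta^2)$, and $z=1$ exactly if the $ss$ spin is a spectator.

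The wave function enters only through $x=\tau_1/\tau_2$ and $\tau_0$. In the quark model, $\mathbf T$ is the boost generator of the $ss$ pair, which has mass $m_d$ and spin $\mathbf S$~\cite{Foldy}:
\begin{equation*}
\mathbf T=-i\big[m_d\,\mathbf r-\mathbf S\times\mathbf p/(2m_d)\big].
\end{equation*}
Between the $S$ and $P$ waves $\mathbf p=im_d\Delta\,\mathbf r$. Also $[\mathbf L\cdot\mathbf S,\mathbf r]=-i\,\mathbf S\times\mathbf r$. Hence $\tau_j\propto1+\kappa\langle\mathbf L\cdot\mathbf S\rangle_j$ with $\kappa=\Delta/2m_d$, that is,
\begin{equation}\label{wig}
\tau_0:\tau_1:\tau_2=(1-2\kappa):(1-\kappa):(1+\kappa).
\end{equation}
This is the Wigner rotation effect known for mesons~\cite{Mor,Ural}. Nonrelativistically $x=1$. For $m_d=0.9$ GeV and $\Delta=0.32$ GeV one finds $\kappa=0.18$ and $x=0.70$. We use Eq.~(\ref{wig}) as input only for the sign in (d), which would change only at $\kappa=1$.

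\emph{An inequality among the rates.} Let $R_i=A_+^2+A_-^2$ for a physical state $i$. Suppose that
\begin{equation}\label{range}
\tau_1\tau_2\ge0,\quad \eb\ge0,\quad 0\le d\le\tfrac15,\quad 0\le z\le\tfrac32 .
\end{equation}
The expected values are $d=0.06$ and $z=1$. We claim that for $-45^\circ\le\theta\le0$, and for any magnitudes of the $\tau_j$,
\begin{equation}\label{ineq}
R_L\le\max\Big\{\tan^2\theta\;R_H,\ \ \frac{\cos^2\theta}{2\cos^2\theta_0}\,R_N\Big\}.
\end{equation}

To prove it, take $\tau_1,\tau_2\ge0$ and put $a=|\mathbf u_1|$, $b=|\mathbf u_2|$ and $t=|\tan\theta|$. By Eq.~(\ref{range}), the polar angle of $\mathbf u_2$ lies in $[0,45^\circ]$ and that of $\mathbf u_1$ lies in $[-\arctan\frac14,0]$. The angle between them is below $60^\circ$, so $2\,\mathbf u_1\cdot\mathbf u_2\ge ab$. Equation~(\ref{mixing}) gives
\begin{equation*}
R_L=\cos^2\theta\,|\mathbf u_1-t\mathbf u_2|^2,\qquad R_H=\cos^2\theta\,|t\mathbf u_1+\mathbf u_2|^2 .
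\end{equation*}
If $a\le tb$, then
\begin{equation*}
R_L-t^2R_H=(1-t^2)a^2-2t\,\mathbf u_1\cdot\mathbf u_2\le a(a-tb)\le0 .
\end{equation*}
If $a\ge tb$, then
\begin{equation*}
R_L\le\cos^2\theta\,[a^2+tb(tb-a)]\le a^2\cos^2\theta .
\end{equation*}

It remains to show that $R_N\ge2a^2\cos^2\theta_0$. The vector $\mathbf n=(1+\ec+3\eb,\,-2\ec)$ is orthogonal to $\mathbf w_0$, and $|\mathbf n|\le1+3\ec+3\eb$. Moreover,
\begin{equation*}
\mathbf n\cdot\mathbf w_1=\tfrac{\sqrt2}{3}\tau_1(1+3\ec+5\eb+6s\eb)\ge\tfrac{\sqrt2}{3}\tau_1|\mathbf n| .
\end{equation*}
Projecting $\cos\theta_0\,\mathbf w_1+\sin\theta_0\,\mathbf w_0$ on $\mathbf n$ gives $R_N\ge\frac29\tau_1^2\cos^2\theta_0$. Finally, $a^2=\tau_1^2[(1-d)^2+d^2]/9\le\tau_1^2/9$. This proves Eq.~(\ref{ineq}).

Table~\ref{amp} has two further consequences. The summed $3/2^-$ rate is at least $|\mathbf u_2|^2\ge(9+4z^2)\tau_2^2/45$, whatever the mixing, even if $\rho$-mode states take part. Since $R_F=6(1+z^2)\tau_2^2/45$,
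\begin{equation}\label{floor}
\sum_{J=3/2}R_i\ge\tfrac23R_F .
\end{equation}
Next, define the asymmetry $\alpha_i=(A_+^2-A_-^2)/R_i$. For $m_Q\to\infty$, the values of $A_-^2$ for $L$, $H$ and $F$ are in the ratio $4\sin^2\theta:4\cos^2\theta:6$. Comparison with Eq.~(\ref{gam}) gives, at any recoil and for any $\theta$,
\begin{equation}\label{univ}
\frac{(1-\alpha_L)R_L}{4\gamma_L}=\frac{(1-\alpha_H)R_H}{4\gamma_H}=\frac{(1-\alpha_F)R_F}{6\gamma_F}.
\end{equation}

\section{Results and discussions}\label{res}

LHCb measures the fraction $\mathcal P_i$ of $\Omega_b^-\to\Xi_c^+K^-\pi^-$ that proceeds through each state~\cite{LHCb21}. Absorbing a common constant in the $\tau_j$, we have
\begin{equation}\label{P}
\mathcal P_i=w_iB_iR_i,\qquad w_i\propto(M_b^2-M_i^2)^3\,\eta_i^2\,f_i .
\end{equation}
Here $B_i$ is the $\Xi_c\bar K$ branching fraction. The share $f_i$ of the charged mode follows from isospin and the threshold factors $q$ or $q^5$, with masses from Ref.~\cite{PDG}. Summed over the two charge modes, $q_H^5/q_L^5=1.55$ and $q_F^5/q_H^5=1.79$.

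The inputs are collected in Table~\ref{data}. We add statistical and systematic errors in quadrature and treat the $\mathcal P_i$ as independent and Gaussian. The spin-averaged excitation energy is $\Delta\simeq0.32$ GeV. With $m_c=1.48$ GeV and $m_b=4.8$ GeV it gives our central values $\ec=0.16$ and $\eb=0.05$, which we use with $z=1$.

\begin{table}[ht]
\caption{Production fractions~\cite{LHCb21}, total widths in MeV~\cite{LHCb23}, and the weights of Eq.~(\ref{P}). The 95\% CL limits on the width of $\Omega_c(3050)$ are 1.8 MeV~\cite{LHCb23} and 1.6 MeV~\cite{LHCb21}.}\label{data}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}\hline\hline
state & $\mathcal P_i$ & $\Gamma_i$ & $w_i$\\ \hline
$N=\Omega_c(3000)$ & $0.11\pm0.02\pm0.04$ & $3.83\pm0.23^{+1.59}_{-0.29}$ & 1.08\\
$L=\Omega_c(3050)$ & $0.15\pm0.02\pm0.02$ & $0.67\pm0.17^{+0.64}_{-0.72}$ & 1.04\\
$H=\Omega_c(3065)$ & $0.23\pm0.02\pm0.02$ & $3.79\pm0.20^{+0.38}_{-0.47}$ & 1\\
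$F=\Omega_c(3090)$ & $0.19\pm0.02\pm0.04$ & $8.48\pm0.44^{+0.61}_{-1.62}$ & 0.95\\ \hline\hline
\end{tabular}
\end{table}

Reference~\cite{WXZZ} gives total radiative widths of 0.28--0.38 MeV for $N$, $L$ and $H$. We use $\Gamma_\gamma=0.35\pm0.20$ MeV for all three, and 0.21 MeV for the modes of $F$ other than $\Xi_c\bar K$. Then $B_N=B_H=0.91$ and $B_F=0.975$. The fraction $B_L$ depends on $\theta$ and is determined together with it.

\subsection{$\Omega_c(3000)$}

The two solutions of Ref.~\cite{WXZZ} for this state, $\phi=24^\circ$ and $47^\circ$, lie on either side of the pure $j=1$ value $35.3^\circ$. Thus $|\theta_0|\le12^\circ$. For $|\tau_0|\le\tau_1$, such mixing changes $R_N$ by at most 12\%, which we count as an uncertainty. Table~\ref{amp} then gives $R_N=0.458\,\tau_1^2$ and $R_F=0.267\,\tau_2^2$. The data give $R_N=0.112\pm0.046$ and $R_F=0.205\pm0.048$. Hence
\begin{equation}\label{x}
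x=\tau_1/\tau_2=0.56\pm0.13_{\rm exp},
\end{equation}
which agrees with the estimate 0.70 from Eq.~(\ref{wig}).

The asymmetry is $\alpha_N=0.96$ for $\theta_0=0$, and lies between 0.86 and 1 with mixing. A pure $j=0$ state has instead $\alpha=-0.89$. The broad partner of $\Omega_c(3000)$ should therefore have the opposite polarization. This offers a test of whether it is the threshold structure reported in Ref.~\cite{LHCb21}. The sign of $\theta_0$ remains undetermined.

\subsection{$\Omega_c(3050)$ and $\Omega_c(3065)$}\label{LH}

\emph{The $L$-$S$ assignment.} At $\theta=\theta_{LS}$ and $|\theta_0|\le12^\circ$, Eqs.~(\ref{ineq}) and (\ref{P}) give
\begin{equation}\label{test}
\mathcal P_L\le\max\Big\{0.208\,\frac{B_L}{B_H}\mathcal P_H,\ 0.42\,\frac{B_L}{B_N}\mathcal P_N\Big\}.
\end{equation}
For this assignment, Ref.~\cite{WXZZ} has $B_L=0.65$, $B_H=0.93$ and $B_N\ge0.91$. At least one of the following differences must then be nonpositive, but the data give
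\begin{align}
\mathcal P_L-0.145\,\mathcal P_H&=0.117\pm0.029\quad(4.1\sigma),\nonumber\\
\mathcal P_L-0.30\,\mathcal P_N&=0.117\pm0.031\quad(3.7\sigma).
\end{align}
If we assume only $B_L\le B_H$ and $B_L\le B_N$, the violations are still $3.5\sigma$ and $3.1\sigma$. No form factor was fitted in this test, and it holds throughout the range (\ref{range}).

The cause is destructive interference between the $j=1$ and $j=2$ amplitudes. For $x=z=1$ and $\epsilon_Q=0$, the $^4P_{3/2}$ state is produced at only $2/25$ of the rate of $^2P_{3/2}$.

\emph{The mixing angle.} With the central parameters, and in units of $\tau_2^2$,
\begin{equation*}
|\mathbf u_1|^2=0.0986\,x^2,\quad|\mathbf u_2|^2=0.495,\quad\mathbf u_1\cdot\mathbf u_2=0.169\,x .
\end{equation*}
Equation~(\ref{mixing}) gives
\begin{align*}
R_H+R_L&=|\mathbf u_1|^2+|\mathbf u_2|^2,\\
R_H-R_L&=(|\mathbf u_2|^2-|\mathbf u_1|^2)\cos2\theta-2\,\mathbf u_1\cdot\mathbf u_2\sin2\theta .
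\end{align*}
Inserting Eq.~(\ref{x}), we find
\begin{equation}\label{ratio}
\frac{\mathcal P_L}{\mathcal P_H}=1.04\,\frac{B_L}{B_H}\,\frac{1-0.953\cos(2\theta+22.4^\circ)}{1+0.953\cos(2\theta+22.4^\circ)} .
\end{equation}
From $\Gamma_H(\Xi_c\bar K)=3.44$ MeV and Eq.~(\ref{gam}), we also have
\begin{align}
\Gamma_L&=(2.22\tan^2\theta+0.35)\ {\rm MeV},\qquad B_L=1-\Gamma_\gamma/\Gamma_L,\nonumber\\
\Gamma_F&=(6.15/\cos^2\theta+0.21)\ {\rm MeV}.\label{wid}
\end{align}
Table~\ref{scan} lists values of these expressions.

\begin{table}[ht]
\caption{Equations~(\ref{ratio}) and (\ref{wid}), and the asymmetries, at several angles. Widths are in MeV.}\label{scan}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}\hline\hline
$\theta$ & $\mathcal P_L/\mathcal P_H$ & $\Gamma_L$ & $\Gamma_F$ & $\alpha_L$ & $\alpha_H$\\ \hline
$-49.4^\circ$ & 0.65 & 3.4 & 14.7 & $-0.03$ & 0.57\\
$-40^\circ$ & 0.30 & 1.9 & 10.7 & $-0.19$ & 0.51\\
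$-24.1^\circ$ & 0.05 & 0.8 & 7.6 & $-0.74$ & 0.42\\
$+24.1^\circ$ & 0.33 & 0.8 & 7.6 & 0.71 & 0.14\\
$+30.8^\circ$ & 0.65 & 1.1 & 8.5 & 0.65 & 0.08\\ \hline
data & $0.65\pm0.15$ & $<1.6$ & $8.5^{+0.8}_{-1.7}$ & -- & --\\ \hline\hline
\end{tabular}
\end{table}

The measured ratio gives two roots, $+30.8^\circ$ and $-49.4^\circ$. The positive root also reproduces $\Gamma_L$ and $\Gamma_F$. The negative root gives a $\Gamma_L$ about twice as large as either upper limit.

No other negative angle fits well. For $\theta\le-40^\circ$, $\Gamma_L$ exceeds both limits. For $-40^\circ\le\theta\le0$, the ratio is at most 0.30, more than $2\sigma$ below the data. Angles near $-40^\circ$ are thus disfavored, though less strongly than the $L$-$S$ value. We obtain
\begin{equation}\label{theta}
\theta=+(31\pm3_{\rm exp}\pm5_{\rm th})^\circ .
\end{equation}

The experimental error consists of $2.5^\circ$ from $\mathcal P_L/\mathcal P_H$, $2.0^\circ$ from $x$, and $0.5^\circ$ from $\Gamma_H$. The theoretical error is an estimate. Repeating the calculation with $\epsilon_Q=0$ gives $x=0.81$ and $\theta=+22^\circ$, and we assign half of this shift to the omitted orders. We add in quadrature $1.5^\circ$ from $\Gamma_\gamma$ and $0.5^\circ$ from $\theta_0$.

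By Eq.~(\ref{LS}), the $^2P_{3/2}$ probability of $\Omega_c(3050)$ is
\begin{equation}
p=\sin^2(\theta-\theta_{LS})=0.67\pm0.10 .
\end{equation}
The dominant configurations of the two states are therefore interchanged relative to Ref.~\cite{WXZZ}.

The preference for a positive sign survives the $\rho$-mode admixture of Ref.~\cite{Zhong}. In our phase convention its eigenvectors, as tabulated in Ref.~\cite{WWH}, have $(j=1,j=2)$ components $(0.72,0.59)$ for $L$ and $(-0.55,0.81)$ for $H$. The $\rho$-mode component has $ss$ spin zero and is not produced when that spin is a spectator. Our amplitudes then give $\mathcal P_L/\mathcal P_H=0.95$. Reversing the relative signs gives 0.23. Evaluated as differences $\mathcal P_L-r\,\mathcal P_H$, with $r$ the predicted ratio, these are $1.8\sigma$ and $3.4\sigma$ from the data.

\emph{Radiative decays.} Reference~\cite{WXZZ} finds 0.35 MeV for $^2P_{3/2}\to\Omega_c(2695)\gamma$ at a mass of 3066 MeV, and 0.33 MeV for $^4P_{3/2}\to\Omega_c(2770)\gamma$ at 3050 MeV. We multiply these by $p$ or $1-p$ and scale them with the cube of the photon energy. The two spin-changing widths are about 1 keV or less. We omit their interference, which changes each result by less than 20\%. The results are in Table~\ref{rad}.

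\begin{table}[ht]
\caption{Radiative widths in MeV.}\label{rad}
\begin{tabular}{ccc}\hline\hline
transition & Ref.~\cite{WXZZ} & $\theta=+31^\circ$\\ \hline
$\Omega_c(3050)\to\Omega_c(2695)\gamma$ & 0.0011 & 0.21\\
$\Omega_c(3050)\to\Omega_c(2770)\gamma$ & 0.33 & 0.11\\
$\Omega_c(3065)\to\Omega_c(2695)\gamma$ & 0.35 & 0.12\\
$\Omega_c(3065)\to\Omega_c(2770)\gamma$ & 0.0006 & 0.26\\ \hline\hline
\end{tabular}
\end{table}

The totals, 0.32 and 0.37 MeV, agree with the input $\Gamma_\gamma$. For each state, the channel that is suppressed in the $L$-$S$ assignment becomes the larger one. In particular,
\begin{equation}
Br[\Omega_c(3050)\to\Omega_c(2695)\gamma]\simeq18\%,
\end{equation}
compared with 0.1\% in Ref.~\cite{WXZZ}.

\emph{Polarization.} We predict $\alpha_L\simeq0.65$ and $\alpha_H\simeq0.1$. All the negative angles in Table~\ref{scan} have the opposite order, $\alpha_L<\alpha_H$. The asymmetries can be measured through the polarization of the daughter baryon, as in Ref.~\cite{LHCb25}. Their order would test the sign of $\theta$ without any branching fraction. Equation~(\ref{univ}) would then relate them to the kaon width of $\Omega_c(3050)$, which is too small to be resolved at present.

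\subsection{$\Omega_c(3090)$}

Two of the three measured ratios have been used to fix $x$ and $\theta$. The third is a test:
\begin{equation}
\frac{R_L+R_H}{R_F}=1.86+0.37\,x^2=1.97 .
\end{equation}
The data give $2.2\pm0.6$, with $B_L=0.69$ from Eq.~(\ref{wid}). All four production fractions are therefore described. We also predict $\alpha_F=(1-z^2)/(1+z^2)\simeq0$.

In Ref.~\cite{WWH} the summed $3/2^-$ rate is 0.39 of the $5/2^-$ rate. This is below both the data and the bound (\ref{floor}), so no choice of mixing can repair it. A likely cause is the nonrelativistic treatment there of the quarks in a 2.2 GeV pion, which does not yield the projector in Eq.~(\ref{cur}).

\subsection{$\Omega_c(3119)$}

LHCb finds $\mathcal P<0.03$ for this state~\cite{LHCb21}. Excited states of positive parity are not produced at first order in $\eta$, and $\rho$-mode states are not produced when the $ss$ spin is a spectator. A small rate is thus natural for both the $2S$ assignment~\cite{WXZZ} and the $\rho$-mode assignment~\cite{Luo,Zhong}. The present analysis does not decide between them.

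\section{Summary}\label{sum}

We have derived the helicity amplitudes of $\Omega_b^-\to\Omega_c(1P)\pi^-$ and used them to extract the spin structure of the narrow $\Omega_c$ states from data. The results depend on assumptions (a)--(d), which include the spin-parities.

(i) The $L$-$S$ assignment of $\Omega_c(3050)$ and $\Omega_c(3065)$ violates the inequality (\ref{ineq}) by at least $3.7\sigma$ with its own branching fractions.

(ii) The data give $\theta=+(31\pm3\pm5)^\circ$ and $\tau_1/\tau_2\simeq0.6$, and thereby support the sign predicted in Ref.~\cite{Zhong}. The $\Omega_c(3050)$ is mainly $^2P_{3/2}$ and the $\Omega_c(3065)$ is mainly $^4P_{3/2}$. The remaining production ratio and the widths of $\Omega_c(3050)$ and $\Omega_c(3090)$ agree with this solution.

(iii) The leading radiative decays should be $\Omega_c(3050)\to\Omega_c(2695)\gamma$ and $\Omega_c(3065)\to\Omega_c(2770)\gamma$.

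(iv) The up-down asymmetries of the four states, in order of mass, should be about $0.95$, $0.65$, $0.1$ and $0$.

A search for $\Omega_c(3050)\to\Omega_c(2695)\gamma$, or a measurement of the $\Xi_c^+$ polarization in $\Omega_b^-\to\Xi_c^+K^-\pi^-$, would test these wave functions independently.

\begin{thebibliography}{99}
\bibitem{LHCb17} R. Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{118}, 182001 (2017).
\bibitem{LHCb23} R. Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{131}, 131902 (2023).
\bibitem{WXZZ} K.-L. Wang, L.-Y. Xiao, X.-H. Zhong and Q. Zhao, Phys. Rev. D \textbf{95}, 116010 (2017).
\bibitem{LHCb21} R. Aaij \emph{et al.} (LHCb), Phys. Rev. D \textbf{104}, L091102 (2021).
\bibitem{mix} H.-Y. Cheng and C.-W. Chiang, Phys. Rev. D \textbf{95}, 094018 (2017); B. Chen and X. Liu, Phys. Rev. D \textbf{96}, 094015 (2017).
\bibitem{YC} H.-M. Yang and H.-X. Chen, Phys. Rev. D \textbf{104}, 034037 (2021).
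\bibitem{Luo} X. Luo, S.-W. Zhang, H.-X. Chen and H.-M. Yang, arXiv:2607.17923.
\bibitem{Zhong} H.-H. Zhong, M.-S. Liu, L.-Y. Xiao, K.-L. Wang, Q. Li and X.-H. Zhong, arXiv:2502.13741.
\bibitem{Chua} C.-K. Chua, Phys. Rev. D \textbf{100}, 034025 (2019).
\bibitem{WWH} J. Wang, K.-L. Wang and Y.-K. Hsiao, arXiv:2603.13721.
\bibitem{Cheng03} H.-Y. Cheng, Phys. Rev. D \textbf{68}, 094005 (2003).
\bibitem{LLSW} A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, Phys. Rev. D \textbf{57}, 308 (1998); A. K. Leibovich and I. W. Stewart, Phys. Rev. D \textbf{57}, 5620 (1998).
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Rev. Lett. \textbf{66}, 1130 (1991).
\bibitem{fact} M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B \textbf{591}, 313 (2000); A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, Phys. Lett. B \textbf{586}, 337 (2004).
\bibitem{LHCb25} R. Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{134}, 081901 (2025).
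\bibitem{Ural} N. Uraltsev, Phys. Lett. B \textbf{501}, 86 (2001).
\bibitem{Pol} H. D. Politzer, Phys. Lett. B \textbf{250}, 128 (1990).
\bibitem{Foldy} L. L. Foldy, Phys. Rev. \textbf{102}, 568 (1956).
\bibitem{Mor} V. Mor\'enas, A. Le Yaouanc, L. Oliver, O. P\`ene and J.-C. Raynal, Phys. Rev. D \textbf{56}, 5668 (1997).
\bibitem{PDG} S. Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\end{thebibliography}

\end{document}
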